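\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\HH}{\mathfrak H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\E}{\mathsf E}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hol}{\mathrm{Hol}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Integration of modular iterated integrals\\ over the modular curve}
\author{Claude}
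\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every length, when an invariant iterated integral of modular forms is a total derivative on the modular curve. The only obstruction is a residue that can be read off the Fourier expansion. Up to multiple modular values, the integral over the curve depends on this residue alone. We also prove that products of non-critical $L$-values of cusp forms occur in integrals of four-loop modular graph forms, and that integration by parts cannot reduce the genus-one four-graviton integrand to bounded depth.
\end{abstract}

\section{Introduction}

This paper concerns the numbers obtained by integrating \emph{modular iterated integrals} over the quotient of the upper half-plane $\HH$ by $\G=\mathrm{SL}_2(\ZZ)$.

The integrands are $\G$-invariant combinations of iterated integrals of modular forms, of their conjugates and of powers of $y=\mathrm{Im}(z)$. Those built from Eisenstein series were constructed by Brown \cite{BrI,BrII}. Examples of length two that involve cusp forms were constructed by Diamantis \cite{Di}. All of them lie in an algebra $\A$, defined in Sect.~\ref{secA}, whose elements have finite expansions
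\begin{equation}\label{FE}
F=\sum_j(\pi y)^jF_j,\qquad F_j\in\C((q))\otimes\C((\bar q)),\qquad q=e^{2\pi iz}.
\end{equation}
For an invariant $F$ of polynomial growth we write
$$\langle F\rangle=\frac1\pi\int^{\rm reg}_{\G\backslash\HH}F\,\frac{dx\,dy}{y^2}.$$

A principal motivation for this theory is that it is expected to contain the modular graph functions of string theory, and those were introduced in order to be integrated. For instance, the low-energy expansion of the genus-one four-graviton amplitude requires the numbers $\langle B_n\rangle$, where $B_n$ is a combination of modular graph functions with $n$ edges. Integrals of this kind were evaluated in \cite{DH,DG,DGe}, and systematically up to length three by Doroudiani \cite{Do}. These evaluations rest on Stokes' theorem and on the Rankin--Selberg method of Zagier \cite{Za}, which handles products of at most three Eisenstein series. Length four is left open in \cite{Do}. Claasen and Doroudiani \cite{CD} computed $\langle B_n\rangle$ for $n\le7$. They conjectured that, for all $n$, it involves only single-valued multiple zeta values, Euler's constant and logarithmic derivatives of $\zeta$.

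We will consider three questions raised by these works.

\smallskip
{\it Question 1.} Which $F$ can be integrated by Stokes' theorem, and when is $\langle F\rangle$ a period?

With $\theta$ acting as $q\,d/dq$ and $\bar q\,d/d\bar q$, set
\begin{equation}\label{Res}
\Res F:=\sum_{j\le1}\frac{(-4\theta)^{1-j}}{(1-j)!}\,F_j\ \in\ \C((q))\otimes_{\C[\theta]}\C((\bar q)).
\end{equation}
We prove (Th.~\ref{main}) that an invariant $F\in\A$, of any length, is a sum of Maass derivatives of elements of $\A$ \emph{if and only if} $\Res F=0$. If this holds and the Fourier coefficients of $F$ are multiple modular values, then so is $\langle F\rangle$. Thus the residue accounts for all integration-by-parts identities, and it determines the integral up to periods.

\smallskip
{\it Question 2.} Can cusp forms contribute to $\langle F\rangle$ when $F$ is built from iterated integrals of Eisenstein series alone? Their $L$-values cancel from the modular graph forms studied in \cite{DKS}, and they are absent from the amplitude computed in \cite{CD}.

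We show that they contribute in length four (Th.~\ref{cusp}). For example, there is a rational linear combination $F$ of products of four modular iterated integrals of length one such that
$$\langle F\rangle\equiv\frac{L(\Delta,13)\,L(\Delta,14)}{\pi^{16}}\pmod{\Q[\pi^{\pm1},\zeta(3),\zeta(5),\dots]}.$$

\smallskip
{\it Question 3.} Is the integrand $B_n$ so special that it can always be reduced to three Eisenstein series, or at least to a bounded number of them?

It is not. For every $\ell\ge1$, no integration by parts reduces $B_{4\ell}$ to an expression of depth less than $2\ell$ (Th.~\ref{ampl}). The reduction to depth three that underlies \cite{CD} therefore fails at order eight, the first order not treated there.

\smallskip
We do not settle the conjecture of \cite{CD} as a statement about real numbers. Our answers to Questions 2 and 3 weigh against it, but a disproof would require a transcendence theorem. Nor do we evaluate the integrals with non-zero residue.

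Our main tool is the algebra $\I$ of holomorphic functions that transform like the coefficients of the extended higher-order forms of \cite{Di}. It has no first cohomology, so every obstruction to integration by parts comes from the negative powers of $y$. We analyse these by regarding $y=0$ as a divisor and reducing the order of poles along it, in the manner of Griffiths \cite{Gr}. When there are no such poles, the period statement is an instance of a known principle, which goes back to Haberland's formula \cite{Ha}; see also \cite{BD}.

\section{The algebra of invariant iterated integrals}

\subsection{Definitions and notation}

\subsubsection{Actions and operators}
Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $z=x+iy$ and $t=z-\bar z$. For $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\G$ put
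$$(F|_{r,s}\gamma)(z)=(cz+d)^{-r}(c\bar z+d)^{-s}F(\gamma z),\qquad |_k:=|_{k,0}.$$
A function invariant under $|_{r,s}$ has \emph{weights} $(r,s)$. Thus $t$ has weights $(-1,-1)$. In weights $(r,s)$ the Maass operators are
$$\partial F=t^{1-r}\partial_z(t^rF),\qquad\bar\partial F=-t^{1-s}\partial_{\bar z}(t^sF).$$
They are derivations, and shift the weights by $(1,-1)$ and $(-1,1)$. We write $P_n$ for the polynomials of degree $\le n$ with the action $|_{-n}$.

Set
$$g=\frac{\pi i}{6}\Big(1-24\sum_{n\ge1}\sigma_1(n)q^n\Big),\qquad h=1+zg,\qquad\m=1+tg=h-\bar zg.$$
The transformation law of the Eisenstein series of weight $2$ says that $g|_1\gamma=ch+dg$. It also says that $\m$ has weights $(1,-1)$.

Let $d\mu=dx\,dy/y^2$ and let $\mathcal F_Y$ be the standard fundamental domain cut off at $y=Y$. Suppose that $F$ has weights $(0,0)$, polynomial growth and an expansion \eqref{FE}. Then $\frac1\pi\int_{\mathcal F_Y}F\,d\mu$ is a Laurent polynomial in $Y$, plus a multiple of $\log Y$, plus $o(1)$. We define $\langle F\rangle$ to be its constant term.

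\subsubsection{Eisenstein series}
With $p$ running over the non-zero elements of $\ZZ z+\ZZ$, put
$$G_k=\sum_pp^{-k}\quad(k\ge4\text{ even}),\qquad e_{a,j}=\Big(\frac y\pi\Big)^a\sum_p\frac1{p^{a+j}\,\bar p^{\,a-j}}\quad(a\ge2,\ j\in\ZZ).$$
The $e_{a,j}$ are the one-loop modular graph forms. They have weights $(j,-j)$, and
\begin{equation}\label{de}
\partial e_{a,j}=(a+j)e_{a,j+1},\qquad\bar\partial e_{a,j}=(a-j)e_{a,j-1}.
\end{equation}
Up to powers of $y$, those with $|j|<a$ are Brown's modular iterated integrals of length one. As in \cite{BrI}, we collect them into a real, invariant function with values in $V_a:=P_{2a-2}$:
$$\E_a=\sum_{|j|<a}e_{a,j}\,v_{a,j},\qquad v_{a,j}=y^{1-a}(X-z)^{a-1+j}(X-\bar z)^{a-1-j}.$$
Termwise differentiation gives
\begin{equation}\label{dE}
d\E_a=\omega_a+\bar\omega_a,\qquad
\omega_a=\frac{2a-1}{2i\pi^a}\,G_{2a}(X-z)^{2a-2}dz=\frac{2a-1}{2iy}\,e_{a,a}\,v_{a,a-1}\,dz.
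\end{equation}
Up to exponentially small terms, $\E_a$ equals
\begin{equation}\label{E0}
\frac{\zeta(2a)}{i\pi^a}\Big((X-\bar z)^{2a-1}-(X-z)^{2a-1}\Big)+c_a,\qquad c_a\in\Q\,\pi^{1-a}\zeta(2a-1).
\end{equation}

\subsection{Holomorphic iterated integrals}
Call a finite-dimensional $\G$-module \emph{admissible} if all its composition factors are among the $P_n$. This class is closed under subquotients, extensions, duals, conjugates and tensor products. Let $\OO$ be the ring of holomorphic functions on $\HH$ given by convergent series in $\C((q))[z]$.

\begin{defn}
Let $\I_k$ be the sum of all subspaces of $\OO$ that are stable and admissible under $|_k$. Set $\I=\sum_k\I_k$ and $\J=\I\cap\C((q))$.
\end{defn}

For example, $\I_k$ contains the space $M_k^!$ of weakly holomorphic modular forms. It also contains the polynomial coefficients of the extended modular forms of \cite{Di} of weight $k$ and any order.

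\begin{lem}\label{lemI}
(i) We have $\I_k\I_l\subset\I_{k+l}$, $\;1,z\in\I_{-1}$ and $g,h\in\I_1$. In particular $\I_{k+1}\subset\I_k$.\\
(ii) If $f\in\I_k$, then $f'-kgf\in\I_{k+2}$. Further, $\I_0'=\I_2$ and $\I=\I'+\I_1$.\\
(iii) We have $\I=\J[z]$ and $\J\cap\C[q^{\pm1}]=\C$.\\
(iv) For admissible $V$, we have $H^1(\G,\I_k\otimes V)=0$.
\end{lem}

\begin{proof}
(i) A product of two modules is a quotient of their tensor product. The pairs $1,z$ and $g,h$ span copies of $P_1$.

(ii) The map $f\mapsto f'-kgf$ intertwines $|_k$ and $|_{k+2}$. The primitives of an admissible submodule of $\I_2$ form an extension of it by $P_0$, so they lie in $\I_0$. If $f\in\I_k$ with $k\le0$, then modulo $\I_{k+1}$ we have
$$(zf)'\equiv(k-1)zgf=(k-1)(h-1)f\equiv(1-k)f.$$
The last assertion follows by induction.

(iii) The ring $\I$ contains $z$ and is stable under $T$. The leading coefficient of an element, as a polynomial in $z$, is extracted by a power of $T-1$. Hence $\I=\J[z]$. Since $\J$ is stable under $\theta$, it remains to show that $q^n\notin\I_k$ for $n\ne0$. The translates of $q^n|_kS$ by integers have essential singularities at distinct points, so they are linearly independent.

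(iv) The space $(\I_k\otimes V)^\G$ consists of the weakly holomorphic $V$-valued forms of weight $k$. By Deligne's canonical extension, these are the sections of an algebraic vector bundle on the modular orbifold, and this bundle is an exact functor of $V$ (see \cite{CF}). The coarse space of the orbifold is affine. Hence $V\mapsto(\I_k\otimes V)^\G$ is exact.

A cocycle takes its values in $W\otimes V$ for some admissible $W\subset\I_k$. It defines an extension $0\to W\otimes V\to U\to\C\to0$. By exactness, the inclusion $W\otimes V\to\I_k\otimes V$ extends to a $\G$-map on $U$. This trivialises the cocycle.
\end{proof}

We next identify $\I$ with an algebra of iterated integrals. Let $\I_k^\circ\subset\I_k$ be the span of the products $fz^jg^ah^b$ with $f\in M^!_l$, $a,b\ge0$ and $0\le j\le l+a+b-k$.

\begin{lem}\label{iter}
The space $\I_k$ is spanned by the iterated primitives $f_0\int f_1\int f_2\cdots\int f_n$ with $f_0\in\I_k^\circ$ and $f_1,\dots,f_n\in\I_2^\circ$.
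\end{lem}

\begin{proof}
These functions lie in $\I_k$ by Lem.~\ref{lemI}. Conversely, every element of $\I_k$ is a coordinate of a form with values in an admissible module $V$.

The $P_1$-valued forms $X-z$ and $gX-h$, of weights $-1$ and $1$, have determinant $-1$. Expanding in their powers, we see that a form of weight $k$ with values in a semisimple admissible module has coordinates in $\I_k^\circ$.

In general, let $V^{\rm ss}$ be the sum of the composition factors of $V$. The exactness just proved gives a form $U$ of weight $0$ with values in $\mathrm{Hom}(V^{\rm ss},V)$ which is unitriangular in adapted bases. Then $U^{-1}U'$ is a strictly triangular form of weight $2$ with values in $\mathrm{End}(V^{\rm ss})$. So the entries of $U$ are sums of iterated primitives of elements of $\I_2^\circ$. Finally, every $V$-valued form is $U$ times a $V^{\rm ss}$-valued form.
\end{proof}

Call a function \emph{rational} if it lies in $\Q((q))[\log q]$, where $\log q=2\pi iz$. The spaces $\I_k^\circ$ are spanned by rational functions. Let $f_1,\dots,f_n\in\I_2^\circ$ be rational, and let $J$ be the iterated primitive of the forms $f_i\,dq/q$ with constant term zero at every step. Then $J$ is rational. Hence $\I_k=\I_k^\Q\otimes\C$, where $\I_k^\Q$ denotes the rational elements.

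The constant term of $J(-1/z)$ is a real number, namely the regularised iterated integral of these forms between $i\infty$ and $0$. We let $\PP$ be the $\Q[(\pi i)^{\pm1}]$-algebra generated by all such numbers. Its elements are the \emph{multiple modular values} of \cite{BrM}, where forms of the second kind are allowed as in \cite{BH}. It contains all multiple zeta values \cite{Sa}. By induction on $n$, all the coefficients of $J(-1/z)$ lie in $\PP$. Therefore
\begin{equation}\label{stable}
\G\ \text{preserves}\ \I_k^\Q\otimes\PP.
\end{equation}

\subsection{The algebra $\A$}\label{secA}
Put $\Hc_{r,s}=\I_r\otimes\bar\I_s$, viewed as a space of functions on $\HH$ with the action $|_{r,s}$. Note that $t\in\Hc_{-1,-1}$ and $\m\in\Hc_{1,-1}$. Since $\G$ is finitely generated, Lem.~\ref{lemI}(iv) gives
\begin{equation}\label{H1}
H^1(\G,\Hc_{r,s})=H^1(\G,\bar\I_s)=0.
\end{equation}

\begin{defn}
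Set $\B_{r,s}=\bigcup_nt^{-n}\Hc_{r-n,s-n}$. The space of \emph{invariant iterated integrals} of weights $(r,s)$ is $\A_{r,s}=\B_{r,s}^\G$, and $\A=\bigoplus\A_{r,s}$. We call the elements of $\partial\A_{-1,1}+\bar\partial\A_{1,-1}$ \emph{total derivatives}.
\end{defn}

By Lem.~\ref{lemI}(iii) and invariance under $T$, every $F\in\A_{r,s}$ has an expansion \eqref{FE} with $F_j\in\J\otimes\bar\J$. By the \emph{coefficients} of $F$ we mean those of the series $F_j$.

\smallskip
{\bf Remark.} The components of an invariant element of $\B_{r,s}\otimes P_n$ in the basis $(X-z)^j(X-\bar z)^{n-j}$ lie in $\A$. So, by their construction, Brown's equivariant iterated Eisenstein integrals lie in $\A$. Their coefficients are single-valued multiple zeta values \cite{BrII}, and hence lie in $\PP$.

The components of the series $\phi^\pm_{r,s}$ of \cite{Di} also lie in $\A$. Indeed, \eqref{dE} holds term by term, so it persists when the terms are weighted by period polynomials. In the notation of \cite{Di}, $G_{2a}$ and $\bar G_{2a}$ are then replaced by $\psi^\pm_{f;2a,0}$ and $\psi^\pm_{f;0,2a}$, whose polynomial coefficients lie in $\I_{2a}$ and $\bar\I_{2a}$. Hence $\psi^\pm_{f;r,s}$, and with it $\phi^\pm_{r,s}$, has polynomial coefficients in $\B_{r,s}$.

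\section{The residue theorem}

\subsection{Restriction to $y=0$}
Let $\Hc=\I\otimes\bar\I=(\J\otimes\bar\J)[z,\bar z]$ and
$$\RR:=\Hc/t\Hc=(\J\otimes\bar\J)[z].$$
In $\RR$ the variables $z$ and $\bar z$ are identified, but $q$ and $\bar q$ remain independent. The operator $D=\partial_z+\partial_{\bar z}$ acts on $\RR$. On $\J\otimes\bar\J$ it equals $2\pi i(\theta\otimes1-1\otimes\theta)$.

\begin{lem}\label{lemR}
(i) We have $\Hc_{r,s}\cap t\Hc=t\Hc_{r+1,s+1}$. The image $\RR_{r+s}$ of $\Hc_{r,s}$ in $\RR$, with the induced action of $\G$, depends only on $r+s$.\\
(ii) The kernel of $D$ on $\RR$ is $\C$, and $D$ maps $\RR_0$ equivariantly to $\RR_2$. If $\beta\in\RR$ and $D\beta\in\RR_1$, then $\beta\in\RR_0$.\\
(iii) If $a,b\in\I_1$ and $a+\bar b\in\RR_2$, then $a+\bar b\in\C(g-\bar g)+D\RR_0$. The element $g-\bar g$ lies in $\RR_2^\G$.
\end{lem}

\begin{proof}
(i) Let $tH\in\Hc_{r,s}$ with $H\in\Hc$. If $H\in\I_l\otimes\bar\I$ and $l\le r$, the identity $H=\m H-g\cdot tH$ shows that $H\in\I_{l+1}\otimes\bar\I$. Thus $H\in\I_{r+1}\otimes\bar\I$. In the same way $H\in\I\otimes\bar\I_{s+1}$, which proves the first claim. The second follows on multiplying by $\m$ and $\bar\m$, which are invariant and $\equiv1$ modulo $t$.

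(ii) An element of the kernel has the form $\sum c_nq^n\bar q^n$. As it is a tensor of finite rank, the sum is finite and each $q^n$ that occurs lies in $\J$. By Lem.~\ref{lemI}(iii), it is constant. The claim on $\RR_0$ follows from (i) and Lem.~\ref{lemI}(ii).

The same lemma gives $D\beta-kg\beta\in\RR_{k+2}$ for $\beta\in\RR_k$. If $k<0$ and $D\beta\in\RR_1$, then $g\beta\in\RR_{k+2}$. Hence $\beta=h\beta-zg\beta\in\RR_{k+1}$, and we conclude by induction.

(iii) For $\beta\in\RR_2$ we have $\beta|_1S=z\cdot\beta|_2S$. So $a|_1S+\overline{b|_1S}$ is divisible by $z$ in $\RR$. The coefficients of $z^0$ in the two summands lie in $\J\otimes1$ and $1\otimes\bar\J$. They are therefore constants $c$ and $-c$.

Since $g|_1S=1+zg$, we get $(a-cg)|_1S=zf$ with $f\in\I$ and $zf\in\I_1$. As in (i), the identity $f=hf-g\cdot zf$ implies $f\in\I_2$. Thus $a-cg=f|_2S^{-1}$ lies in $\I_2=\I_0'$. The same argument applies to $\bar b+c\bar g$. Finally, $g-\bar g$ is the image of the invariant element $(\m\bar\m-1)/t$ of $\Hc_{1,1}$.
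\end{proof}

\subsection{The de Rham complex}
Set
$$\Omega^0=\B_{0,0},\qquad\Omega^1=\B_{2,0}\,dz\oplus\B_{0,2}\,d\bar z,\qquad\Omega^2=\B_{2,2}\,dz\wedge d\bar z.$$
For $f\in\I_{-n}$ we have $\partial_z(t^{-n}f)=t^{-n}(f'+ngf)-nt^{-n-1}\m f$. Hence $\partial_z\B_{0,s}\subset\B_{2,s}$, and similarly for $\partial_{\bar z}$. So $\Omega^\bullet$ is a complex of $\G$-modules, and $\partial,\bar\partial$ preserve $\A$. By the definition of these operators, $F\in\A_{0,0}$ is a total derivative if and only if $F\,d\mu=d\alpha$ for an invariant $\alpha\in\Omega^1$.

Say that $\Phi\in\B_{r,s}$ has a \emph{pole of order $\le n$} if $t^n\Phi\in\Hc$. By Lem.~\ref{lemR}(i), this is equivalent to $t^n\Phi\in\Hc_{r-n,s-n}$. If $\Phi\in\B_{2,s}$ has a pole of order $n\ge2$, then $t\bar\m\Phi\in\B_{0,s}$ and
\begin{equation}\label{red}
\Phi+\frac1{n-1}\,\partial_z(t\bar\m\Phi)\quad\text{has a pole of order}\ <n.
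\end{equation}
This step preserves invariance. For simple poles we use the closed invariant form
$$\lambda=\frac{\m\,dz-\bar\m\,d\bar z}{t}=\frac{dy}y+g\,dz+\bar g\,d\bar z.$$

\begin{lem}\label{closed}
Every closed element of $\Omega^1$ lies in $d\Omega^0+\C\lambda$.
\end{lem}

\begin{proof}
By \eqref{red}, we may assume that the coefficient of $dz$ has at most a simple pole. Since the form is closed, the same holds for the coefficient of $d\bar z$, and the two leading terms are opposite. So the form is $H\lambda$ plus a form without poles, for some $H\in\Hc_{0,0}$. Now
\begin{equation}\label{dHl}
d(H\lambda)=-t^{-1}(\bar\m\,\partial_zH+\m\,\partial_{\bar z}H)\,dz\wedge d\bar z.
\end{equation}
Hence $DH=0$ in $\RR$, and $H$ is constant modulo $t$ by Lem.~\ref{lemR}(ii). After subtracting a multiple of $\lambda$, the form has no poles. The complex of forms without poles is the tensor product of the surjection $\I_0\to\I_2$ with its conjugate. It is therefore exact in positive degrees.
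\end{proof}

\subsection{Total derivatives and periods}
We are now ready to answer Question 1. The tensor product in \eqref{Res} is the algebraic one, and we denote it by $\mathcal Q$.

\begin{thm}\label{main}
Let $F\in\A_{0,0}$.\\
(i) $F$ is a total derivative if and only if $\Res F=0$.\\
(ii) If $\Res F=0$, and $F$ has polynomial growth and coefficients in $\PP$, then $\langle F\rangle\in\PP$.
\end{thm}

\begin{proof}
(i) On the series $F_j$, taken in $\mathcal Q$, the operator $\partial_x$ acts as $0$ and $\partial_y$ acts as $-4\pi\theta$. By definition, $\Res F$ is the coefficient of $(\pi y)^{-1}$ in the formal Laurent series
$$e^{-4\pi y\theta}\sum_j(\pi y)^{j-2}F_j.$$
If $F$ is a total derivative, this series is the derivative of a Laurent series in $y$. So $\Res F=0$.

Conversely, suppose that $\Res F=0$. By \eqref{red}, we may assume that $F=tH$ with $H\in\Hc_{1,1}^\G$. The image $H_0\in\RR_2^\G$ of $H$ lies in $\J\otimes\bar\J$. Its class in $\mathcal Q$ is a non-zero multiple of $\Res F$, and so vanishes.

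By Lem.~\ref{lemI}(iii), the $\C[\theta]$-module $\J/\C$ is torsion-free. Hence so is $(\J/\C)\otimes_{\C[\theta]}(\bar\J/\C)$, which therefore embeds in $\mathcal Q\otimes_{\C[\theta]}\C(\theta)$. It follows that
$$H_0=D\beta+a+\bar b\qquad\text{for some}\ \beta\in\RR,\ a,b\in\I.$$
Since $\I=\I'+\I_1$, we may take $a,b\in\I_1$. Then $D\beta\in\RR_1$. By Lem.~\ref{lemR}(ii), $\beta\in\RR_0$ and $a+\bar b\in\RR_2$. By Lem.~\ref{lemR}(iii), after changing $\beta\in\RR_0$, we have
$$H_0=D\beta+c(g-\bar g),\qquad c\in\C.$$
Thus $D\beta$ is invariant, and $\gamma\mapsto\beta|\gamma-\beta$ is a homomorphism $\G\to\C$. It is zero, because $\G$ has finite abelianisation. In particular $\beta\in\J\otimes\bar\J$, so $D\beta$ has no term $q^0\bar q^0$. Neither has $H_0$, since it vanishes in $\mathcal Q$. But the constant term of $g-\bar g$ is $\pi i/3$. Hence $c=0$.

By Lem.~\ref{lemR}(i) and \eqref{H1}, $\beta$ lifts to some $\tilde\beta\in\Hc_{0,0}^\G$. By \eqref{dHl},
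$$t^{-1}H\,dz\wedge d\bar z+d(\tilde\beta\lambda)=\Phi\,dz\wedge d\bar z\qquad\text{with}\ \Phi\in\Hc_{2,2}^\G.$$
Finally, the sequence
$$0\longrightarrow\bar\I_2\longrightarrow\Hc_{0,2}\overset{\partial_z}\longrightarrow\Hc_{2,2}\longrightarrow0$$
is exact. By \eqref{H1}, $\Phi=\partial_z\Psi$ for an invariant $\Psi$. So $F$ is a total derivative.

(ii) The spaces $\I_k^\Q$, together with $(\pi y)^{-1}$, $dq/q$ and $d\bar q/\bar q$, define a $\Q$-structure $\Omega_\Q^\bullet$ on the complex $\Omega^\bullet$. It contains $\lambda$ and $i\,d\mu$. By \eqref{stable}, the subcomplex $\Omega_\PP^\bullet=\Omega_\Q^\bullet\otimes\PP$ is stable under $\G$. The hypothesis on the coefficients says that $iF\,d\mu\in\Omega^2_\PP$.

By (i), $iF\,d\mu=d\alpha$ for an invariant $\alpha\in\Omega^1$. For a $1$-form, let $b(\cdot)$ be the coefficient of $x^0y^0q^0\bar q^0\,dx$. Stokes' theorem gives $\pi i\langle F\rangle=-b(\alpha)$. Note that $b(\Omega^1_\PP)\subset\PP$ and $b(\lambda)=0$.

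The image of $\alpha$ in $\Omega_\Q^1\otimes(\C/\PP)$ is closed. Lem.~\ref{closed} descends to $\Q$, and so remains true after tensoring with $\C/\PP$. Hence
$$\alpha\equiv d\beta+c\lambda\pmod{\Omega^1_\PP}\qquad\text{for some}\ \beta\in\Omega^0,\ c\in\C.$$
Modulo $\Omega^0_\PP$, the map $\gamma\mapsto\beta|\gamma-\beta$ is a homomorphism from $\G$ to the $\Q$-vector space $\C/\PP$. So it is zero, and in particular $\beta|T-\beta\in\Omega_\PP^0$. Let $p(x)$ be the coefficient of $y^0q^0\bar q^0$ in $\beta$. Then $p(x+1)-p(x)\in\PP[x]$, whence $b(d\beta)=p'(0)\in\PP$. Therefore $b(\alpha)\in\PP$.
\end{proof}

\begin{cor}
The residue embeds the quotient of $\A_{0,0}$ by the total derivatives in $\mathcal Q$. On functions of polynomial growth with coefficients in $\PP$, the class of $\langle F\rangle$ in $\C/\PP$ depends only on $\Res F$.
\end{cor}

{\bf Remark.} The Fourier expansion of $e_{2,0}$ gives
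$$\Res e_{2,0}^2=\frac{32}3\Big(\frac1{240}+\sum_{n\ge1}\sigma_3(n)q^n\Big)\otimes\Big(\zeta(3)+\sum_{n\ge1}\sigma_{-3}(n)\bar q^n\Big)\ne0.$$
This is the integrand through which logarithmic derivatives of $\zeta$ first enter the amplitude \cite{DG}.

\section{Integrals associated with cusp forms}

\subsection{A family of closed forms}
Put $\mathcal Z=\Q[\pi^{\pm1},\zeta(3),\zeta(5),\dots]$. For a normalised Hecke eigenform $f$ in the space $S_{2s}$ of cusp forms, set
$$\Lambda(f,m)=\frac{(m-1)!}{(2\pi)^m}L(f,m),\qquad(f,f)=\int_{\G\backslash\HH}y^{2s}|f|^2d\mu,$$
and $\omega_f=f(z)(X-z)^{2s-2}dz$. Fix a non-zero invariant symmetric form $[\,,]$ on $V_s$. For $|a-b|<s<a+b$, fix an equivariant surjection $\pr_s:V_a\otimes V_b\to V_s$. We take both to be defined over $\Q$.

For fixed $z$, the vectors $y^{a-1}v_{a,j}$ are the images of the monomials under a matrix of determinant $2iy$. So the $v_{a,j}$ form a weight basis of $V_a$, with raising and lowering operators that shift $j$ by $\pm1$. This has two consequences.

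\smallskip\noindent
(a) An invariant multilinear form defined over $\Q$ takes on $(v_{a_1,j_1},\dots,v_{a_n,j_n})$ a value in $i^{a_1+\dots+a_n-n}\Q$, independent of $z$. The value is $0$ unless $j_1+\dots+j_n=0$.

\smallskip\noindent
(b) If $|j+j'|<s$, and $|j|=a-1$ or $|j'|=b-1$, then $\pr_s(v_{a,j}\otimes v_{b,j'})\ne0$.

\smallskip\noindent
To see (b), take for instance $j=a-1$. The vector $v_{a,a-1}\otimes v_{b,1-b}$ generates $V_a\otimes V_b$, so its image is non-zero. The other cases follow by applying the raising operator, which is injective on $V_s$ below the top weight.

\smallskip
By \eqref{dE}, the invariant form
$$D_{ab}=\omega_a\otimes\E_b+\E_a\otimes\bar\omega_b$$
is closed. These forms, and their pairing with cusp forms by the Rankin--Selberg method, are due to Brown (Sect.~9 of \cite{BrI}). We need the following version of that computation.

\begin{prop}\label{ES}
Let $2\le a<b$ and $b-a+1<s<a+b$. Then
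$$\pr_sD_{ab}=\sum_f(x_f\,\omega_f-\bar x_f\,\bar\omega_f)+d\Phi,$$
where $f$ runs over the normalised eigenforms in $S_{2s}$, the function $\Phi$ is invariant, and
$$x_f=C\,i^{a+b+s}\pi^s\,\frac{\Lambda(f,a+b+s-1)\,\Lambda(f,s+b-a)}{(f,f)}$$
with $C\in\Q^\times$ independent of $f$. Up to exponentially small terms and a constant multiple of $1\in V_s$, $\Phi$ is a polynomial in $X-x$ and $y$ with coefficients in $\mathcal Z[i]$.
\end{prop}

\begin{proof}
By \eqref{E0}, the non-exponential part of $\pr_sD_{ab}$ is a closed form $p_1dx+p_2dy$, where $p_1,p_2$ are polynomials in $X-x$ and $y$ over $\mathcal Z[i]$. Since the form is closed, the coefficient of $(X-x)^{2s-2}$ in $p_1$ is constant. On the other hand, $\pr_s$ lowers degrees by $a+b-s-1$. So this coefficient is a combination of $y^{a+b-s}$, $y^{a-b+1-s}$ and $y^{b-a+1-s}$. None of these exponents is zero, and hence the coefficient vanishes.

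It follows that $p_1dx+p_2dy$ has a $V_s$-valued primitive that is a polynomial in $X-x$ and $y$ over $\mathcal Z[i]$. In particular, the class of $\pr_sD_{ab}$ is parabolic. It is purely imaginary, because $D_{ab}+\bar D_{ab}=d(\E_a\otimes\E_b)$. The Eichler--Shimura isomorphism now gives the decomposition. The difference between $\Phi$ and the polynomial primitive tends exponentially to a $T$-invariant vector, that is, to a multiple of $1$.

To find $x_f$, we pair with $\bar\omega_f$. By (a), (b) and \eqref{dE},
$$\int[\omega_f,\bar\omega_f]\in i\,\Q^\times(f,f),\qquad
\int[\pr_sD_{ab},\bar\omega_f]\in i^{a+b+s-1}\Q^\times\int e_{a,a}\,e_{b,s-a}\,y^s\bar f\,d\mu,$$
with rational factors independent of $f$. Write $f=\sum a_f(n)q^n$ and $m=a+b+s-1$. On unfolding $e_{b,s-a}$, the last integral becomes a non-zero rational multiple of
$$\pi^{a-b-m}\zeta(2b)\sum_{n\ge1}\frac{\sigma_{2a-1}(n)a_f(n)}{n^m}=\pi^{a-b-m}L(f,m)\,L(f,s+b-a).$$
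This gives the formula for $x_f$.
\end{proof}

\subsection{Products of four Eisenstein series}
If holomorphic factors such as $e_{a,a}$ are allowed in the integrand, cusp forms appear trivially, as in $y^{12}|\Delta|^2$. The content of our answer to Question 2 lies in the strict inequalities on the indices below.

\begin{thm}\label{cusp}
Let $k\ge12$ be even, and let $m,n>k$ be integers with $m+n$ odd. There are integers $a,b,c,d\ge2$ with sum $m+n+2-k$, and a rational linear combination $F$ of the products
\begin{equation}\label{mon}
e_{a,j_1}e_{b,j_2}e_{c,j_3}e_{d,j_4}\qquad\Big(\sum j_\nu=0,\ \ |j_1|<a,\ |j_2|<b,\ |j_3|<c,\ |j_4|<d\Big),
\end{equation}
such that $\Res F=0$ and
$$\langle F\rangle\equiv\pi^{k-1}\sum_f\frac{\Lambda(f,\frac k2+1)\,\Lambda(f,\frac k2+2)}{(f,f)}\;\Lambda(f,m)\,\Lambda(f,n)\pmod{\mathcal Z}.$$
Here $f$ runs over the normalised eigenforms in $S_k$.
\end{thm}

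\begin{proof}
Put $s=k/2$. Choose $a<b$ and $c<d$ with
$$a+b=m+1-s,\qquad c+d=n+1-s,\qquad\{b-a,\,d-c\}=\{1,2\}.$$
Then $a+b$ and $c+d$ are at least $s+2$. Prop.~\ref{ES} applies to both pairs, for $s$ and also with $4$ in place of $s$.

Consider the invariant forms $\Theta_s=[\pr_s(\cdot),\pr_s(\cdot)]$ and $\Theta_4=[\pr_4(\cdot),\pr_4(\cdot)]$ on $V_a\otimes V_b\otimes V_c\otimes V_d$. For an invariant form $\Theta$, write $\Theta(j_1,j_2,j_3,j_4)$ for its value on the basis vectors. The raising operator relates consecutive values $\Theta(a-1,j_2,c-1,j_4)$ by non-zero factors. So, if one of them with indices of sum zero vanishes, they all do. By (b),
$$\Theta_4(a-1,\,1-b,\,c-1,\,b-a-c+1)\ne0.$$
Hence there is $u\in\Q$ such that $\Theta=\Theta_s+u\Theta_4$ satisfies
\begin{equation}\label{van}
\Theta(a-1,j_2,c-1,j_4)=0\qquad\text{for all}\ j_2,j_4.
\end{equation}
Define $F_1$ by $F_1\,d\mu=\Theta(D_{ab}\wedge D_{cd})$. This form has no poles, so $\Res F_1=0$.

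We first compute $\langle F_1\rangle$. Write $\pr_sD_{ab}=\eta+d\Phi$ and $\pr_sD_{cd}=\eta'+d\Phi'$ as in Prop.~\ref{ES}. By Stokes' theorem, the integral of their product over $\mathcal F_Y$ equals $\int[\eta,\eta']$ plus the boundary integral of $[\Phi,d\Phi']$, up to $o(1)$. The undetermined multiple of $1$ in $\Phi$ contributes nothing, since $[1,\Phi']$ is periodic. So the boundary integral has its constant term in $\mathcal Z[i]$. Further,
$$\int[\eta,\eta']=\sum_f(\bar x_fx'_f-x_f\bar x'_f)\int[\omega_f,\bar\omega_f].$$
As $a+b+c+d$ is odd, $\bar x_fx_f'$ is purely imaginary, and the two terms add up. The same computation for $\Theta_4$ gives only boundary terms, because $S_8=0$. Thus a non-zero rational multiple of $F_1$ satisfies the stated congruence modulo $\mathcal Z[i]$.

It remains to remove the holomorphic and antiholomorphic factors. By (a) and \eqref{dE}, $F_1$ is a rational linear combination of the products
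$$e_{a,a}\,e_{b,j_2}\,e_{c,j_3}\,e_{d,-d}\qquad\text{and}\qquad e_{a,j_1}\,e_{b,-b}\,e_{c,c}\,e_{d,j_4}.$$
Their coefficients are proportional to $\Theta(a-1,j_2,j_3,1-d)$ and $\Theta(j_1,1-b,c-1,j_4)$.

We claim that none of the free indices takes an extreme value. Consider the first family. If $j_2=b-1$ or $j_3=1-c$, the coefficient vanishes, since the weights $a+b-2$ and $2-c-d$ occur in neither $V_s$ nor $V_4$. The value $j_2=1-b$ would force $j_3=b+d-a-1\ge c$. The value $j_3=c-1$ is excluded by \eqref{van}. The second family is treated in the same way.

So let $|j_2|\le b-2$ and $|j_3|\le c-2$. Apply \eqref{de} to $\partial(e_{a,a-1}e_{b,j_2}e_{c,j_3}e_{d,-d})$, noting that $\partial e_{d,-d}=0$. Modulo a total derivative, this replaces the first product by products $e_{a,a-1}e_{b,j_2'}e_{c,j_3'}e_{d,-d}$ with $j_\nu'\in\{j_\nu,j_\nu+1\}$. Applying \eqref{de} to $\bar\partial(e_{a,a-1}e_{b,j'_2}e_{c,j'_3}e_{d,1-d})$ replaces each of these by products \eqref{mon}. The second family is again similar.

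The total derivatives used have residue zero. By Stokes' theorem and \eqref{E0}, their integrals lie in $\mathcal Z[i]$. Finally, $\langle F\rangle$ is real, because $F(-\bar z)=\overline{F(z)}$. So the congruence holds modulo $\mathcal Z$.
\end{proof}

{\bf Remark.} The quotient $\Lambda(f,\frac k2+1)\Lambda(f,\frac k2+2)/(f,f)$ lies in the coefficient field of $f$ (see \cite{KZ}), and it is non-zero by the Euler product. Taking $k=12$ and $(a,b,c,d)=(3,5,4,5)$ gives the example in the Introduction.

\section{The four-graviton integrand}

\subsection{Depth}
Index the characters $\chi_p$ of the torus $\C/(\ZZ z+\ZZ)$ by the lattice points $p$, and let $\mathsf G=\frac y\pi\sum_{p\ne0}\chi_p/|p|^2$ be the Green function. Fix numbers $s_{12}=s_{34}$, $s_{13}=s_{24}$, $s_{14}=s_{23}$ with
$$s_{12}+s_{13}+s_{14}=0,\qquad\sigma:=s_{12}^2+s_{13}^2+s_{14}^2\ne0.$$
The genus-one four-graviton integrand of type II string theory is
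$$\sum_{n\ge0}B_n(z)\,\alpha^n=\int\mathrm{KN},\qquad\mathrm{KN}=\exp\Big(\alpha\sum_{i<j}s_{ij}\,\mathsf G(u_i-u_j)\Big),$$
where $u_1,\dots,u_4$ are integrated over the torus with total mass one.

For a word in holomorphic functions on $\HH$, define $I(\emptyset)=1$ and
$$I(f_1,\dots,f_n)(z)=\int_i^zf_1(\tau)\,I(f_2,\dots,f_n)(\tau)\,d\tau.$$
The \emph{Eisenstein letters} are the functions $G_kz^\mu$ with $0\le\mu\le k-2$. Let $\mathcal E_n$ be the $\C[z]$-span of all products of derivatives, of any order $\ge0$, of iterated integrals of these letters, with at most $n$ letters in total. We say that $F$ has \emph{depth} $\le n$ if
$$F\in\sum_{a+b=n}(\mathcal E_a\otimes\bar{\mathcal E}_b)[1/y].$$
This includes Brown's equivariant Eisenstein integrals of length $n$, their Maass derivatives, and all products of $n$ functions $e_{a,j}$. Our answer to Question 3 is the following.

\begin{thm}\label{ampl}
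Let $\ell\ge1$. There is no $F\in\A_{0,0}$ of depth less than $2\ell$ such that $B_{4\ell}-F$ is a total derivative.
\end{thm}

The proof occupies the rest of the paper. It does not assume that modular graph functions lie in $\A$.

\subsection{Linear independence}
Let $K=\C(z,g,G_4,G_6)$ and $R=K\cap\OO$. We use two known results.

\smallskip\noindent
$\bullet$ If a family of elements of $K$, holomorphic on $\HH$, is linearly independent modulo $K'$, then the iterated integrals of the words in this family are linearly independent over $K$ (Th.~1 of \cite{DDMS}).\\
$\bullet$ The iterated integrals of the words in $1,G_4,G_6,G_8,\dots$ are linearly independent over $\C(g,G_4,G_6)$ (Th.~3.1 of \cite{Ma}).

\smallskip
For $w$ in the lower half-plane, we call the functions $G_k(z)(z-w)^{-j}$ with $j\ge1$ \emph{polar letters}.

\begin{lem}\label{letters}
The Eisenstein letters are linearly independent modulo $K'$. For fixed $w$, the polar letters are linearly independent modulo $R+K'$.
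\end{lem}

\begin{proof}
By the second result, the integrals it concerns span a shuffle algebra over $\C(g,G_4,G_6)$. This is a domain, graded by the number of letters other than $1$, and $K$ is the field of fractions of its part of degree $0$. A non-zero combination of Eisenstein letters has a primitive of degree $1$, which therefore is not in $K$.

For the second claim, embed $K$ in $\C(z)((q))$. For $n\ge1$, multiply the coefficient of $q^n$ by $e^{2\pi in(z-w)}$ and take the residue at $z=w$. This functional kills $R+K'$. It sends $G_k(z-w)^{-j}$ to the $n$-th Fourier coefficient of $G_k^{(j-1)}/(j-1)!$. These quasimodular forms are linearly independent modulo constants.
\end{proof}

Choose a basis of a complement of $R'=R\cap K'$ in $R$ that contains the Eisenstein letters. Let $\mathcal S$ be the $R$-span of the iterated integrals of words in this basis. It is a ring closed under differentiation and, by partial integration, under taking primitives. So $\I\subset\mathcal S$ by Lem.~\ref{iter}. By Lem.~\ref{letters} and the first result, these integrals are linearly independent over $K$. They remain so when the polar letters for one value of $w$ are added to the alphabet.

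For $\mu=0,1,2$, let $\delta_\mu$ be the $R$-linear map on $\mathcal S$ that deletes the last letter of a word if that letter is $G_4z^\mu$, and kills all other words. It is a derivation and commutes with $d/dz$. Hence
\begin{equation}\label{lower}
\delta_\mu\mathcal E_n\subset\mathcal E_{n-1}.
\end{equation}
We write $A_\mu=I(G_4z^\mu)$.

\subsection{The leading terms of the integrand}
Let $f^{(0)}=1$ and, for $a>0$, let $f^{(a)}=\pm\sum_{p\ne0}\chi_p/p^a$ be the Kronecker--Eisenstein functions. Let $W_j$ be the vector space whose basis is the set of products
$$\phi=f^{(a)}(u_1-u_l)\,f^{(b)}(u_l-u_m)\,f^{(c)}(u_m-u_n)$$
with $\{l,m,n\}=\{2,3,4\}$ and $a+b+c=2j$. Note that $W_0$ is spanned by the single element $\mathbf1$. For $\phi\in W_j$ put $Y[\phi]=t^{2j}\int\phi\,\mathrm{KN}$, a power series in $\alpha$.

We use the differential equation of Gerken, Kleinschmidt and Schlotterer (\cite{GKS1}; see Sect.~2 of \cite{GKS2} for this normalisation), restricted to the components without antiholomorphic insertions. It states that there are linear maps $\epsilon_k:W_j\to W_{j+1-k/2}$ for $k=0,4,6,\dots$, independent of $z$ and $\alpha$, such that
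\begin{equation}\label{GKS}
\partial_zY[\phi]=\alpha\,t^{-2}\,Y[\epsilon_0\phi]+\alpha\sum_{k\ge4}t^{k-2}G_k\,Y[\epsilon_k\phi].
\end{equation}

From now on we write $w=\bar z$ and treat it as an independent variable in the lower half-plane. Give each letter containing $G_k$ the \emph{weight} $k/2$. Abbreviate the word $(G_4z^{\mu_1},\dots,G_4z^{\mu_n})$ to $\mu_1\dots\mu_n$. Set $\epsilon_{k,j}=(-\mathrm{ad}\,\epsilon_0)^j\epsilon_k/j!$, and let $\mathbf1^*$ be the coordinate along $W_0$.

\begin{prop}\label{shape}
For $N\ge2$ we have $B_{2N}=\sum_{\mathbf x}b_{\mathbf x}I(\mathbf x)$. This is a finite sum over words of weight $\le2N$ in the Eisenstein and polar letters, and each $b_{\mathbf x}$ is a polynomial in $1/t$ whose coefficients are holomorphic in $w$. Further:\\
(i) If $\mathbf x$ has weight $\ge2N-1$, then $b_{\mathbf x}\in\C[w,1/t]$.\\
(ii) Modulo $\C[w,1/t]$, we have $b_{\mu_1\dots\mu_{N-1}}\equiv-\sum_\nu b_{\mu_1\dots\mu_{N-1}\nu}\,\bar A_\nu$.\\
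(iii) The tensor $\sum b_{\mu_1\dots\mu_N}\,\tau^{\mu_1}\otimes\dots\otimes\tau^{\mu_N}$ equals
$$\sum_{0\le j_1,\dots,j_N\le2}\mathbf1^*\big(\epsilon_{4,j_N}\cdots\epsilon_{4,j_1}e^{-\epsilon_0/t}\mathbf1\big)\,(\tau-w)^{2-j_1}\otimes\dots\otimes(\tau-w)^{2-j_N}.$$
\end{prop}

\begin{proof}
Following \cite{GKS2}, put $Z[\phi]=Y[e^{\alpha\epsilon_0/t}\phi]$, which removes the first term of \eqref{GKS}. Integrating order by order in $\alpha$, we get
\begin{equation}\label{Zint}
Z[\phi](z,w)=c[\phi](w)+\sum_{k\ge4,\,j\ge0}\alpha^{j+1}\int_i^zG_k(\tau)(\tau-w)^{k-2-j}Z[\epsilon_{k,j}\phi](\tau,w)\,d\tau,
\end{equation}
where the coefficients of $c[\phi]$ are holomorphic in $w$.

For $\phi\in W_j$, assign the weight $m+j$ to the coefficient of $\alpha^m$ in $Y[\phi]$, $Z[\phi]$ and $c[\phi]$. The passage from $Y$ to $Z$ preserves the weight, and each integration in \eqref{Zint} lowers it by $k/2$. Now iterate \eqref{Zint} in $Y[\mathbf1]=Z[e^{-\alpha\epsilon_0/t}\mathbf1]$, and expand the non-negative powers of $\tau-w$. This gives the required expansion. Here $b_{\mathbf x}$ is a $\C[w,1/t]$-combination of coefficients of $c$ whose weight is $2N$ minus the weight of $\mathbf x$.

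We next find the coefficients of weight at most $2$. The functions $\mathsf G$ and $f^{(a)}$, $a>0$, have mean zero, so a graph with a separating edge contributes nothing. Hence the coefficient of weight $0$ is $1$, and those of weight $1$ vanish. This proves (i) and (iii).

In weight $2$ only single cycles contribute, and they give multiples of $e_{2,0}$ and $ye_{2,1}$. By \eqref{dE}, a coefficient of $Z$ of weight $2$ is therefore a $\C[z,w,1/t]$-combination of $1$ and the $A_\nu-\bar A_\nu$. By \eqref{Zint}, it is also of the form $c(w)+\sum p_\nu(w)A_\nu(z)$ with polynomials $p_\nu$. Since $1,A_0,A_1,A_2$ are linearly independent over $K$, we get $c\equiv-\sum p_\nu\bar A_\nu$ modulo $\C[w]$. This proves (ii).
\end{proof}

Let $Q$ be the symmetric form on $P_2$ for which $Q(p,p)$ is the discriminant of $p$. For a function expanded in words of length $\le2\ell$ with coefficients $b_{\mathbf x}$, put
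$$\kappa_\ell=\sum b_{\mu_1\dots\mu_{2\ell}}\,Q(\tau^{\mu_1},\tau^{\mu_2})\cdots Q(\tau^{\mu_{2\ell-1}},\tau^{\mu_{2\ell}}).$$
The next lemma lets us pass from order four to all orders.

\begin{lem}\label{kappa}
We have $\kappa_\ell(B_{4\ell})=\big(9\sigma^2/(2\pi^4)\big)^\ell$.
\end{lem}

\begin{proof}
The form $Q$ is invariant under translations. So Prop.~\ref{shape}(iii) gives
$$\kappa_\ell(B_{4\ell})=\mathbf1^*\big(\mathsf C^\ell e^{-\epsilon_0/t}\mathbf1\big),\qquad\mathsf C=\epsilon_{4,1}^2-2\epsilon_{4,0}\epsilon_{4,2}-2\epsilon_{4,2}\epsilon_{4,0}.$$
The operator $\epsilon_{4,j}$ has degree $j-1$, so $\mathsf C$ has degree $0$. Since $W_0$ is a line, $\mathsf C\mathbf1=\xi\mathbf1$ for some $\xi\in\C$. Thus $\kappa_\ell(B_{4\ell})=\xi^\ell$, and it suffices to treat $\ell=1$.

Let $\mathsf L=-t^2\partial_z\partial_w$ be the Laplacian. By \cite{DGV1,DGV2}, the two-loop modular graph function $C_{2,1,1}$ satisfies
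$$B_4=\sigma^2\big(C_{2,1,1}+\tfrac12e_{2,0}^2-\tfrac12e_{4,0}\big),\qquad(\mathsf L-2)C_{2,1,1}=9e_{4,0}-e_{2,0}^2.$$
By \eqref{dE}, the part of $e_{2,0}$ of length one is
$$\frac3{2\pi^2}\int_i^zG_4(\tau)\,\frac{(\tau-z)(\tau-w)}t\,d\tau.$$
The quadratic polynomial here has discriminant $1$, so $\kappa_1(e_{2,0}^2)=9/(2\pi^4)$. Also $\kappa_1(e_{4,0})=0$. The first identity then shows that $\kappa_1(C_{2,1,1})$ is constant. On words of maximal length, $\mathsf L$ acts through the coefficients. So the second identity gives $\kappa_1(C_{2,1,1})=\frac12\kappa_1(e_{2,0}^2)$. Hence $\xi=\sigma^2\kappa_1(e_{2,0}^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{ampl}}
Put $N=2\ell$ and $B=B_{2N}$. Suppose that $B-F$ is a total derivative, where $F\in\A_{0,0}$ has depth $<N$. Then $B\in\A$, so $B(\cdot,w)\in K\mathcal S$ for each $w$. By linear independence, no polar letter occurs in Prop.~\ref{shape}.

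Since $S$ fixes $i$, it permutes the integrals of Eisenstein words up to sign. The invariance of $B$ therefore gives
$$b_{\mu_1\dots\mu_N}(-1/z,-1/w)=\pm\,b_{(2-\mu_1)\dots(2-\mu_N)}(z,w).$$
So these coefficients are bounded as $w\to\infty$, and they lie in
$$\mathcal U:=\C[w,1/t]\cap\C[z,1/t].$$
For $r\in\mathcal U$, there is a unique $\tilde r\in t^{-1}\C[z,1/t]$ with $\partial_w\tilde r=t^{-2}r$. Let $\av(r)$ be the residue of $\tilde r\,dz$ at $z=w$. It is a constant, because its derivative in $w$ is the residue of $t^{-2}r\,dz$, which is zero. Also $\av(1)=1$. We will show that
\begin{equation}\label{goal}
\av(b_{\mu_1\dots\mu_N})=0\qquad\text{for all}\ \mu_1,\dots,\mu_N.
\end{equation}
This gives $\av(\kappa_\ell(B))=0$, which contradicts Lem.~\ref{kappa}.

Let $\Hol$ and $\overline\Hol$ be the rings of holomorphic functions of $z$ and of $w$. Call a function \emph{negligible} if it lies in
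$$\big(\Hol\otimes\C[w]+\C[z]\otimes\overline\Hol\,\big)[1/t].$$
Fix $\mu_2,\dots,\mu_{N-1}$ and put $r_{\mu\nu}=b_{\mu\,\mu_2\dots\mu_{N-1}\nu}$. Apply $\delta=\delta_{\mu_2}\cdots\delta_{\mu_{N-1}}$ to the first factor of $(\mathcal S\otimes\overline\Hol)[1/t]$.

By \eqref{lower}, $\delta F$ is negligible. In $\delta B$, the words of weight $\ge2N-1$ give negligible terms by Prop.~\ref{shape}(i). So do the words of weight $\le2N-3$, since $\delta$ sends them to constants. Of the words of weight $2N-2$, only $\mu\,\mu_2\dots\mu_{N-1}$ survive. By Prop.~\ref{shape}(ii), $\delta B$ equals $-\sum r_{\mu\nu}A_\mu\bar A_\nu$ up to negligible terms.

Now $t^{-2}(B-F)$ is a sum of a $z$-derivative and a $w$-derivative, and $\delta$ commutes with $\partial_z$ and $\partial_w$. After one integration by parts in $w$, we obtain
\begin{equation}\label{exact}
\sum_{\mu,\nu}\tilde r_{\mu\nu}\,A_\mu(z)\,w^\nu\bar G_4(w)=\partial_z\Phi+\partial_w\Psi+(\text{negligible})
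\end{equation}
with $\Phi,\Psi\in(\Hol\otimes\overline\Hol)[1/t]$.

We take the residue of \eqref{exact} along $t=0$. Let $\mathcal W$ be the Weyl algebra. Form $\Hol\otimes_{\mathcal W}\overline\Hol$ by imposing the relations $zf_1\otimes f_2=f_1\otimes wf_2$ and $f_1'\otimes f_2=-f_1\otimes f_2'$. The rule
$$f_1(z)f_2(w)\,t^{-n-1}\longmapsto\frac1{n!}\,f_1^{(n)}\otimes f_2\qquad(n\ge0)$$
defines a linear map to this space, which kills the images of $\partial_z$ and $\partial_w$.

Since $\mathcal W$ is an Ore domain, we may extend scalars in both factors to its skew field of fractions. After this, a tensor $f_1\otimes f_2$ vanishes exactly when $f_1$ or $f_2$ is \emph{holonomic}, that is, killed by a non-zero element of $\mathcal W$. In particular, the negligible terms disappear. Thus \eqref{exact} gives $a\otimes\bar G_4=0$, where
$$a\in\sum_{\mu,\nu}\av(r_{\mu\nu})\,z^\nu A_\mu+\mathcal WG_4.$$
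The functions $G_4$ and $\bar G_4$ have a natural boundary, so they are not holonomic. Hence $a$ is holonomic. Its third derivative lies in $\mathcal WG_4$ and is holonomic, so it is zero. Therefore $a$ is a polynomial. As $1,A_0,A_1,A_2$ are linearly independent over $K$, all the numbers $\av(r_{\mu\nu})$ vanish. This proves \eqref{goal} and the theorem. \qed

\end{document}
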